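# A short proof of scattering for the defocusing cubic NLS outside a convex obstacle in four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dodson's theorem that the defocusing energy-critical Schrödinger equation outside a convex obstacle in $\mathbb R^4$ is globally well posed and scatters. We apply the interaction Morawetz identity to the difference of two solutions and obtain an $L^2$ stability estimate. This estimate closes a direct induction on energy with a fixed step. The same argument reproves the Ryckman–Visan theorem on $\mathbb R^4$.

## 1. Introduction

Let $\Omega=\mathbb R^4\setminus\Sigma$, let $\Delta$ be the Dirichlet Laplacian on $\Omega$, and consider
$$
iu_t+\Delta u=F(u):=|u|^2u,\qquad u|_{\partial\Omega}=0. \tag{1}
$$
The energy is $E(u)=\int_\Omega\frac12|\nabla u|^2+\frac14|u|^4$. A *solution* on an interval $I$ is a function in $C(I;\dot H^1_0)\cap L^6_{\rm loc}(I;L^6)$ satisfying Duhamel's formula. We write $\|\cdot\|_r$ for the $L^r_x$ norm and $\|\cdot\|_{q,r}$ for the $L^q_tL^r_x$ norm.

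We work in the setting of Dodson [6]. The obstacle $\Sigma$ is a compact convex body with smooth boundary, and the starting point is the linear Strichartz estimate
$$
\|z\|_{q,r}\lesssim\|z(t_0)\|_2+\|(i\partial_t+\Delta)z\|_{\tilde q',\tilde r'},
\qquad \tfrac1q+\tfrac2r=\tfrac1{\tilde q}+\tfrac2{\tilde r}=1,\quad q,\tilde q>2, \tag{2}
$$
with constants independent of the time interval. This is Ivanovici's theorem [9, Theorem 1.7]; see [11, Theorem 2.1] for the inhomogeneous form. She assumes that $\partial\Sigma$ has positive definite second fundamental form. Since [6] quotes (2) from her and depends on it throughout, this is the meaning of "convex obstacle" both there and here. We use curvature only through (2), so the proof covers every smooth convex obstacle for which (2) holds.

**Theorem 1.** *For every $u_0\in\dot H^1_0(\Omega)$, equation (1) has a unique global solution with $u(0)=u_0$. It depends continuously on $u_0$ and satisfies*
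$$
\|u\|_{L^6(\mathbb R\times\Omega)}\le C(\Omega,E(u_0)).
$$
*There exist $u_\pm\in\dot H^1_0(\Omega)$ such that $\|\nabla(u(t)-e^{it\Delta}u_\pm)\|_2\to0$ as $t\to\pm\infty$.*

### Previous work

Theorem 1 is due to Dodson [6], whose proof is the only one I know. It uses a bilinear Strichartz estimate and perturbation theory to localize almost minimal blowup solutions in frequency. It then proves long-time Strichartz estimates in $U^2_\Delta$ by induction on frequency, together with an endpoint refinement. Finally, it excludes rapid cascades and quasi-solitons separately, the latter by a frequency-localized interaction Morawetz inequality.

On $\mathbb R^4$ the theorem was proved by Ryckman and Visan [14], building on [2, 5]. Visan [16] gave a shorter proof using concentration compactness and long-time Strichartz estimates. Killip, Visan and Zhang [12] treated the three-dimensional obstacle problem by concentration compactness, with the Euclidean theorem [5] as an input. For the mass-critical equation on $\mathbb R^2$, Wang [17] recently gave a modified-energy proof that avoids profile decompositions.

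### What is new

The contribution is the proof, which has two steps.

1. **Stability in $L^2$ (Proposition 5).** Suppose a solution $w$ has small spacetime norm and is smooth at length scale $1/N$. A solution $u$ that is within $c/N$ of $w$ in $L^2$ at one time stays within $2c/N$. No spacetime bound on $u$ is assumed, and $u-w$ may have large energy. The proof applies the interaction Morawetz identity to $u-w$, whose equation contains no frequency projections.

2. **Truncation at the time of highest frequency (Section 5).** We choose the time at which $u$ reaches its highest frequency and let $w$ evolve from the truncated data at that time. Induction on energy controls $w$, and stability then controls $u$.

This removes minimal blowup solutions, the cascade/soliton alternative, bilinear estimates, $U^p$ and $V^p$ spaces, and induction on frequency. We use neither the Euclidean theorem nor any result proved in [6]. Apart from textbook analysis, the inputs are the two linear estimates (2) and (3).

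Several ingredients are borrowed. Evolving truncated data, induction on energy, and pigeonholing a frequency gap go back to Bourgain [1, 2]. The interaction Morawetz identity is from [4]; see [14] for dimension four and [15] for its $L^5_tL^{10/3}_x$ form. Controlling its boundary term by a one-particle Morawetz weight is due to Planchon and Vega [13]. Step 1 of Proposition 5 resembles an interpolation in [16, §3].

## 2. Preliminaries

Place the origin in the interior of $\Sigma$. All constants may depend on $\Omega$. Functions in $\dot H^1_0(\Omega)$ are extended by zero, so the Euclidean Sobolev and Hardy inequalities apply.

By [11, Theorem 1.3],
$$
\|\nabla f\|_r\sim\|(-\Delta)^{1/2}f\|_r\qquad(1<r<4) \tag{3}
$$
on $C_c^\infty(\Omega)$, and hence on its completion in either norm. Therefore (2) also holds with a gradient on each of its three terms.

We use the norms
$$
\|f\|_S=\max\{\|f\|_{\infty,2},\ \|f\|_{5/2,10/3}\},\qquad \|f\|_W=\|f\|_{5/2,20}.
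$$
Hölder's and Sobolev's inequalities give
$$
\begin{gathered}
\|f\|_{5,5/2}\le\|f\|_{\infty,2}^{1/2}\|f\|_{5/2,10/3}^{1/2}\le\|f\|_S,
\qquad \|f\|_W\lesssim\|\nabla f\|_{5/2,10/3},\\
\|f_1f_2f_3\|_{1,2}\le\|f_1\|_W\|f_2\|_W\|f_3\|_{5,5/2}.
\end{gathered}\tag{4}
$$

### Frequency cutoffs

For $N>0$ put $P_N=e^{\Delta/N^2}$. By the maximum principle, its kernel lies between zero and the Euclidean heat kernel. Thus $P_N$ is a contraction on every $L^r$, and
$$
\|P_Nf\|_r\lesssim N^{4/s-4/r}\|f\|_s\qquad(1\le s\le r\le\infty). \tag{5}
$$
The spectral theorem gives
$$
N\|f-P_Nf\|_2+N^{-1}\|\Delta P_Nf\|_2\lesssim\|\nabla f\|_2,
\qquad
\int_0^\infty N^2\|f-P_Nf\|_2^2\,\frac{dN}N\lesssim\|\nabla f\|_2^2. \tag{6}
$$
Since $\lambda^2+(1-\lambda)^2\le1$ on $[0,1]$ and $P_N$ contracts $L^4$, it also gives
$$
E(P_Nf)\le E(f)-\tfrac12\|\nabla(f-P_Nf)\|_2^2. \tag{7}
$$

### Local theory

We recall the standard argument [3], [11, §2]. By (4), the norm $[u]=\|\nabla u\|_{5/2,10/3}+\|\nabla u\|_{5,5/2}$ satisfies
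$$
\|\nabla(F(u)-F(\tilde u))\|_{1,2}\lesssim([u]^2+[\tilde u]^2)\,[u-\tilde u].
$$
This norm is small for a free solution on a short interval. Contraction therefore gives a maximal solution on an open interval. On compact subintervals, $\nabla u$ belongs to $S$ and depends continuously on the data in that norm. Energy is conserved. Uniqueness follows from (2): the difference $z$ of two solutions with the same data lies in $L^3_{t,x}$ locally in time and satisfies
$$
\|z\|_{3,3}\lesssim(\|u\|_{6,6}^2+\|\tilde u\|_{6,6}^2)\|z\|_{3,3}.
$$

*If $\|u\|_W<\infty$ on the maximal interval, then $u$ is global and scatters.* Indeed, $\|\nabla F(u)\|_{1,2}\lesssim\|u\|_W^2\|\nabla u\|_S$. Splitting time into finitely many intervals on which $\|u\|_W$ is small gives $\nabla u\in S$, and then $F(u)\in L^1_t\dot H^1_0$. Hence $e^{-it\Delta}u(t)$ converges in $\dot H^1_0$ at both endpoints. At a finite endpoint this would extend the solution, and at an infinite endpoint it is scattering.

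Call a solution *regular* if $u(t_0)\in H^2\cap H^1_0$ for some $t_0$. As in Kato [10], regularity is propagated by estimating $u_t$.

**Lemma 2.** *Let $u$ be a solution on a compact interval $I$, with $u(t_0)=f\in H^2\cap H^1_0$ and $\|u\|_W\le A$. Then $u$ is bounded in $H^2$ and Lipschitz into $L^2$, and*
$$
\|\Delta u\|_S\le C(A)\big(\|\Delta f\|_2+\|f\|_6^3\big).
$$

*Proof.* Since $F(u)\in L^2_{t,x}$, (2) gives $u\in S$. Suppose $z\in S$ satisfies
$$
|(i\partial_t+\Delta)z|\lesssim(|u_1|^2+|u_2|^2)|z|+|e|,\qquad \|u_j\|_W\le A+1.
$$
Then (2), (4) and subdivision of time give $\|z\|_S\le C(A)(\|z(t_0)\|_2+\|e\|_{1,2})$.

For small $\tau>0$, apply this first to $z=u-f$ on $[t_0,t_0+\tau]$, with $e=F(f)-\Delta f$. Then apply it to $z=u(\cdot+\tau)-u$ on $I$, with $e=0$. We obtain
$$
\|u(\cdot+\tau)-u\|_S\le C(A)\,\tau\,\|F(f)-\Delta f\|_2 .
$$
Thus $u$ is Lipschitz into $L^2$ and $\|u_t\|_S\le C(A)\|F(f)-\Delta f\|_2$.

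For almost every $t$ we now have $\Delta u=F(u)-iu_t\in L^2$, so $u(t)\in H^2$. Let $r=2$ or $10/3$. Multiply $-\Delta u+F(u)=iu_t$ by $|u|^{3r-4}\bar u\in H^1_0$, integrate, and take real parts. The Laplacian contributes a nonnegative term, so $\|F(u)\|_r\le\|u_t\|_r$. Hence $\|\Delta u\|_r\le2\|u_t\|_r$. ∎

### Two fixed-time inequalities

**Lemma 3.** *For $f\in H^2\cap H^1_0(\Omega)$ and measurable $\phi\ge0$,*
$$
\|f\|_{10/3}^5\lesssim\|\nabla f\|_2\iint\frac{|f(x)|^2|f(y)|^2}{|x-y|^3}\,dx\,dy, \tag{8}
$$
$$
\int_\Omega\phi\,|\nabla f|\lesssim\|\phi\|_{20/19}\|\Delta f\|_{10/3}+\big\|\phi/|x|\big\|_{20/19}\|f\|_{20}. \tag{9}
$$

*Proof.* For (8) we use Hedberg's argument [8]. Put $\rho=|f|^2$ and $\psi=|x|^{-7/2}*\rho$. The double integral in (8) is a constant multiple of $\|\psi\|_2^2$. Comparing $\rho(x)$ with its mean over $B(x,r)$ gives
$$
\rho\lesssim r\,\mathcal M|\nabla\rho|+r^{-1/2}\psi,
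$$
where $\mathcal M$ is the Hardy–Littlewood maximal operator. Optimizing in $r$ gives $\rho\lesssim(\mathcal M|\nabla\rho|)^{1/3}\psi^{2/3}$. Therefore
$$
\|f\|_{10/3}^6=\|\rho\|_{5/3}^3\lesssim\|\nabla\rho\|_{5/4}\|\psi\|_2^2\lesssim\|f\|_{10/3}\|\nabla f\|_2\|\psi\|_2^2 .
$$

For (9), fix $R$ with $\Sigma\subset B(0,R/2)$. Let $U_0=\Omega\cap B(0,R)$ and $U_0^*=\Omega\cap B(0,2R)$. For $k\ge1$ let
$$
U_k=\{2^{k-1}R\le|x|<2^kR\},\qquad U_k^*=\{2^{k-2}R<|x|<2^{k+1}R\}.
$$
The local $W^{2,r}$ estimates for the Laplacian [7, Theorems 9.11 and 9.13] and the embedding $W^{2,10/3}\subset W^{1,20}$ give
$$
\|\nabla f\|_{L^{20}(U_k)}\lesssim\|\Delta f\|_{L^{10/3}(U_k^*)}+(2^kR)^{-1}\|f\|_{L^{20}(U_k^*)}.
$$
By scaling, the constant is independent of $k$. Multiply by $\|\phi\|_{L^{20/19}(U_k)}$ and sum, using Hölder's inequality in $k$ and $\ell^{10/3}\subset\ell^{20}$. ∎

## 3. The Morawetz inequality for a difference

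From now on fix $E_0>0$. All solutions have energy at most $E_0$, and implicit constants depend only on $E_0$ and $\Omega$.

Let $u,w$ be regular solutions on a compact interval $J$, and put $v=u-w$. Then $\|\nabla v\|_{\infty,2}\lesssim1$ and
$$
iv_t+\Delta v=\Phi:=|v|^2v+Q+G,\qquad Q=2|v|^2w+v^2\bar w,\quad G=2|w|^2v+w^2\bar v .
$$
With all norms and integrals over $J\times\Omega$, define
$$
m=\|v\|_{\infty,2},\qquad Y=\|v\|_{5,10/3},\qquad D=\iint\frac{|v|^4}{|x|},
$$
and the error terms
$$
g=\|w^2v\|_{1,2},\qquad T_0=\iint|v|^3|w|,\qquad T_1=\iint|v|^3|\nabla w|.
$$
All are finite by Lemma 2. The densities $\rho=|v|^2$ and $p=\operatorname{Im}(\bar v\nabla v)$ satisfy
$$
\rho_t=-2\operatorname{div}p+2\operatorname{Im}(\bar v\Phi),\qquad \iint|\operatorname{Im}(\bar v\Phi)|\lesssim T_0+mg. \tag{10}
$$
The identity holds on all of $\mathbb R^4$, because $p$ vanishes on $\partial\Omega$.

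**Lemma 4.** $\quad Y^5+m^2D\lesssim m^3+mT_0+m^2(g+T_1).$

*Proof.* Let $\nu$ be the unit normal pointing out of $\Sigma$. By convexity, there is $\kappa>0$ with $\kappa\,\nu\cdot x/|x|\ge1$ on $\partial\Omega$. Define
$$
a(t,x)=\kappa m^2|x|+\int\big(|x-y|-|y|\big)\rho(t,y)\,dy .
$$
Since $\rho$ is bounded in $L^1\cap L^5$, the spatial derivatives of $a$ of orders one to four are bounded on $\Omega$. Let $B(x)\ge0$ be the Hessian of $|x|$. In $\mathbb R^4$ we have $\Delta|x|=3/|x|$ and $-\Delta^2|x|=3/|x|^3$. Hence
$$
|\nabla a|\lesssim m^2,\qquad \nabla^2a\ge B*\rho,\qquad \Delta a\ge\frac{3\kappa m^2}{|x|},\qquad -\Delta^2a\ge3|x|^{-3}*\rho .
$$
The choice of $\kappa$ gives $\partial_\nu a\ge0$ on $\partial\Omega$. Put $\Gamma v=2\nabla a\cdot\nabla v+v\Delta a$. Hardy's and Minkowski's inequalities give
$$
\|v\Delta a\|_2+\|\Gamma v\|_2\lesssim m^2. \tag{11}
$$

Let $M(t)=\int\nabla a\cdot p\,dx$. Since $\|p\|_1\lesssim m$, we have $|M|\lesssim m^3$. By Lemma 2, $v$ is Lipschitz into $L^2$, continuous into $H^1_0$ and bounded in $H^2$. It follows that $M$ is Lipschitz and that, for almost every $t$,
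$$
M'=\operatorname{Im}\int\bar v_t\,\Gamma v+\int\nabla a_t\cdot p
=\operatorname{Re}\int(\bar\Phi-\Delta\bar v)\,\Gamma v+\int\nabla a_t\cdot p .
$$
We estimate the three contributions.

*The Laplacian.* On $\partial\Omega$ we have $v=0$ and $\nabla v=\nu\,\partial_\nu v$. Integration by parts gives
$$
\begin{aligned}
-\operatorname{Re}\int\Delta\bar v\,\Gamma v
&=2\int\nabla\bar v\cdot(\nabla^2a)\nabla v-\frac12\int\rho\,\Delta^2a+\int_{\partial\Omega}\partial_\nu a\,|\partial_\nu v|^2\\
&\ge2\iint\rho(y)\,|B(x-y)^{1/2}\nabla v(x)|^2\,dx\,dy+\frac32\iint\frac{\rho(x)\rho(y)}{|x-y|^3}\,dx\,dy .
\end{aligned}\tag{12}
$$

*The time derivative of the weight.* By (10),
$$
\int\nabla a_t\cdot p\ge-2\iint p(x)\cdot B(x-y)p(y)\,dx\,dy-Cm\|\operatorname{Im}(\bar v\Phi)\|_1 . \tag{13}
$$
Write $B=B(x-y)=B(y-x)$. Since $|B^{1/2}p|\le|v|\,|B^{1/2}\nabla v|$,
$$
2p(x)\cdot Bp(y)\le\rho(y)|B^{1/2}\nabla v(x)|^2+\rho(x)|B^{1/2}\nabla v(y)|^2 .
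$$
So the terms containing $B$ in (12) and (13) have a nonnegative sum.

*The nonlinearity.* Put $H=|v|^2\operatorname{Re}(\bar vw)$. Then
$$
\operatorname{Re}(\bar Qv)=3H,\qquad \operatorname{Re}(\bar Q\nabla v)=\nabla H-|v|^2\operatorname{Re}(\bar v\nabla w).
$$
Integrating by parts,
$$
\operatorname{Re}\int\bar\Phi\,\Gamma v=\int\Delta a\,\big(\tfrac12|v|^4+H\big)-2\int|v|^2\operatorname{Re}(\bar v\,\nabla a\cdot\nabla w)+\operatorname{Re}\int\bar G\,\Gamma v .
$$
Now $\frac12|v|^4+H\ge\frac14|v|^4-|v|^2|w|^2$ and $|G|\le3|w|^2|v|$. With (11), this gives
$$
\operatorname{Re}\int\bar\Phi\,\Gamma v\ge\frac{3\kappa}4m^2\int\frac{|v|^4}{|x|}-Cm^2\Big(\|w^2v\|_2+\int|v|^3|\nabla w|\Big). \tag{14}
$$

Add (12), (13) and (14), integrate over $J$, and use (8), (10) and $|M|\lesssim m^3$. ∎

## 4. Stability in $L^2$

**Proposition 5.** *There is $\varepsilon=\varepsilon(E_0)>0$ with the following property. Let $u,w$ be regular solutions on a compact interval $J\ni t_0$, and put $m_0=\|u(t_0)-w(t_0)\|_2$. If*
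$$
\|w\|_W\le\varepsilon\qquad\text{and}\qquad m_0\|\Delta w\|_S\le\tfrac13,
$$
*then*
$$
\|u-w\|_{\infty,2}\le2m_0\qquad\text{and}\qquad\|u-w\|_{5,5/2}\lesssim m_0 .
$$

*Proof.* Use the notation of Section 3. By uniqueness we may assume $m_0>0$. By a continuity argument in the endpoints of $J$, it suffices to prove the conclusions under the extra assumption $m\le3m_0$. Then $\|\Delta w\|_S\le1/m$. Put
$$
X=\|v\|_{5,5/2},\qquad K=m+Y^{5/3}.
$$
Both are finite, and $g\le\varepsilon^2X$ by (4). The constants below are independent of $\varepsilon\le1$.

**Step 1: $X\lesssim K$.** We have $|\Phi|\lesssim|w|^2|v|$ where $|v|\le|w|$, and $|\Phi|\lesssim|v|^3$ elsewhere. Apply (2) to $P_Nv$, placing these two parts of the forcing in $L^1_tL^2_x$ and $L^{5/3}_tL^{10/7}_x$ respectively. By (5),
$$
\|P_Nv\|_S\lesssim m+g+N^{4/5}\|v^3\|_{5/3,10/9}=m+g+N^{4/5}Y^3 .
$$
Take $N_k=2^k/K$ for $k\ge0$. Since $Y^3\le K^{9/5}$, this estimate and (6) give
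$$
\|P_{N_k}v\|_S\lesssim2^{4k/5}(K+g),\qquad\|v-P_{N_k}v\|_{\infty,2}\lesssim2^{-k}K .
$$
The first inequality in (4) then gives
$$
\|(P_{N_{k+1}}-P_{N_k})v\|_{5,5/2}\lesssim2^{-k/10}(K+g).
$$
Summing over $k$ and adding $P_{N_0}v$, we obtain $X\lesssim K+\varepsilon^2X$. For small $\varepsilon$ it follows that
$$
X\lesssim K,\qquad g\lesssim\varepsilon^2K .
$$

**Step 2: $K\lesssim m$.** Hölder's inequality, Hardy's inequality and Step 1 give
$$
\|v^3\|_{5/3,20/19}\le Y^{5/2}X^{1/2}\lesssim K^2
$$
and
$$
\big\|v^3/|x|\big\|_{5/3,20/19}\le D^{1/2}\,\big\|v/|x|\big\|_{\infty,2}^{1/2}\,X^{1/2}\lesssim D^{1/2}K^{1/2}.
$$
The norm on the left is dual to $W$. Using (9) for $T_1$, we get
$$
T_0\lesssim\varepsilon K^2,\qquad T_1\lesssim K^2/m+\varepsilon D^{1/2}K^{1/2}.
$$
Insert these bounds in Lemma 4. Since $m\le K$ and $K^3\lesssim m^3+Y^5$,
$$
K^3+m^2D\lesssim mK^2+m^2D^{1/2}K^{1/2}.
$$
Young's inequality absorbs $D$ and leaves $K^3\lesssim mK^2+m^2K\lesssim mK^2$. Thus $K\lesssim m$.

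**Step 3: the mass.** Integrating (10) and using Steps 1 and 2,
$$
m^2\le m_0^2+C(T_0+mg)\le m_0^2+C'\varepsilon m^2 .
$$
For small $\varepsilon$ this gives $m\le2m_0$. Finally, $X\lesssim K\lesssim m\le2m_0$. ∎

## 5. Proof of Theorem 1

We first record that a part of the solution with uniformly small energy is harmless.

**Lemma 6.** *There is $\eta=\eta(E_0)>0$ with the following property. Suppose a solution on a compact interval $I$ splits as $u=\ell+h$, with*
$$
\|h\|_{L^\infty_t\dot H^1_0}\le\eta,\qquad\|\ell\|_{5,20/3}\le b .
$$
*Then $\|u\|_{W(I)}\le C(E_0,b)$.*

*Proof.* We have $|u|^2\le2|u||h|+|\ell|^2$. Hence, on any subinterval $J$,
$$
\|\nabla F(u)\|_{5/3,10/7}\lesssim\big(\|u\|_W\|h\|_{\infty,4}+\|\ell\|_{5,20/3}^2\big)\|\nabla u\|_{5,5/2}.
$$
By the gradient form of (2), Sobolev's inequality and (4), the quantity $s=\|\nabla u\|_{S(J)}$ satisfies
$$
s\le C_0\big(1+\eta s^2+\|\ell\|_{5,20/3}^2\,s\big),
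$$
where we may take $C_0=C_0(E_0)\ge\sqrt{2E_0}$. Set $\eta=1/(32C_0^2)$. Split $I$ into $C(E_0,b)$ intervals on which $\|\ell\|_{5,20/3}^2\le1/(8C_0)$. On any subinterval of one of these, $s\le4C_0$ implies $s\le2C_0$. By continuity, $s\le2C_0$ on each piece. Sum over the pieces and use (4). ∎

For $E\le E_0$, let $\Lambda(E)$ be the supremum of $\|u\|_{W(I)}$ over all compact intervals $I$ and all regular solutions on $I$ of energy at most $E$. Put $\Lambda(E)=0$ for $E<0$. We claim that
$$
A:=\Lambda(E-\eta^2/2)<\infty\quad\Longrightarrow\quad\Lambda(E)<\infty. \tag{15}
$$

Let $u$ be a regular solution on a compact interval $I$, with energy at most $E$. If $\|\nabla u\|_{\infty,2}\le\eta$, Lemma 6 applies with $\ell=0$. Assume therefore that $\|\nabla u\|_{\infty,2}>\eta$. Below, $C_1$, $n$, $\delta$ and $L$ depend only on $A$ and $E_0$.

**The highest frequency.** The set $u(I)$ is compact in $\dot H^1_0$. Hence the function
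$$
N\longmapsto\max_{t\in I}\|\nabla(1-P_N)u(t)\|_2
$$
is continuous. It tends to $0$ as $N\to\infty$ and to $\|\nabla u\|_{\infty,2}$ as $N\to0$. Choose $N_*$ at which it equals $\eta$. Let $t_*$ attain the maximum, and put $f=u(t_*)$.

**The comparison solution.** For $0<N\le N_*$, let $w$ be the regular solution with $w(t_*)=P_Nf$. The spectral theorem gives $\|\nabla(1-P_N)f\|_2\ge\eta$, so $E(w)\le E-\eta^2/2$ by (7). Hence $w$ is global and $\|w\|_{W(\mathbb R)}\le A$. By (5) and (6),
$$
\|\Delta P_Nf\|_2+\|P_Nf\|_6^3\lesssim N\big(\|\nabla f\|_2+\|f\|_4^3\big)\lesssim N .
$$
Lemma 2 therefore gives $\|\Delta w\|_{S(I)}\le C_1N$. Moreover, $I$ splits into at most $n$ intervals on which $\|w\|_W\le\varepsilon$, with $t_*$ among the endpoints. The constants $C_1$ and $n$ do not depend on $N$.

**The choice of $N$.** Put $\delta=2^{-n}/(3C_1)$. By (6),
$$
\min_{N_*/L\le N\le N_*}N^2\|f-P_Nf\|_2^2\lesssim\frac1{\log L}.
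$$
Taking $L$ large, we can fix $N\in[N_*/L,N_*]$ such that
$$
\|u(t_*)-w(t_*)\|_2\le\delta/N .
$$

Apply Proposition 5 on successive intervals of the partition, moving away from $t_*$ in both directions. On entering the $j$th interval we have $\|u-w\|_2\le2^{j-1}\delta/N$. Since
$$
(2^{j-1}\delta/N)\,C_1N\le\tfrac13,
$$
the proposition applies at every step. Summing its conclusions gives
$$
\|u-w\|_{L^5(I;L^{5/2})}\le C(A,E_0)/N .
$$

**Closing the induction.** Write $u=\ell+h$ with $\ell=P_{N_*}u$. By the choice of $N_*$, we have $\|\nabla h\|_{\infty,2}=\eta$. By (5) and Hölder's inequality,
$$
\begin{aligned}
\|\ell\|_{5,20/3}&\lesssim\|w\|_{5,20/3}+N_*\|u-w\|_{5,5/2}\\
&\le\|w\|_W^{1/2}\|w\|_{\infty,4}^{1/2}+C(A,E_0)L\ \le\ C'(A,E_0).
\end{aligned}
$$
Lemma 6 now bounds $\|u\|_{W(I)}$ in terms of $A$ and $E_0$ alone. This proves (15). Since $\eta$ depends only on $E_0$, finitely many applications of (15) give $\Lambda(E_0)<\infty$.

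**General data.** Given $u_0\in\dot H^1_0(\Omega)$, take $E_0=E(u_0)+1$ and approximate $u_0$ in $\dot H^1_0$ by functions in $C_c^\infty(\Omega)$. By continuous dependence, the maximal solution with data $u_0$ satisfies $\|u\|_{W(I)}\le\Lambda(E_0)$ on every compact subinterval $I$ of its lifespan. By Section 2, it is global and scatters. Finally,
$$
\|u\|_{6,6}\le\|u\|_W^{5/12}\|u\|_{\infty,4}^{7/12}\le C(\Omega,E(u_0)).
$$
This proves Theorem 1. ∎

**Remark.** The proof also applies to $\Omega=\mathbb R^4$. There is no boundary term, so one takes $\kappa=0$. Inequality (9) holds without its last term by Sobolev's inequality, so $D$ is not needed. This gives the theorem of [14].
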